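\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title{Yaglom limit for stochastic fluid models by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bean, O'Reilly and Palmowski obtained the Yaglom limit of a stable stochastic
fluid model by expanding the matrix $\Psi(s)$ at its singularity $s^*$ and
inverting Laplace transforms with the Heaviside principle. We give a short proof
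of their theorems that needs no Tauberian theorem and no contour integration.
It rests on the fact that a sample path, stretched by the same factor in time
and in level, is again a sample path.

The convergence holds in total variation. We also show that the square-root term
of $\Psi(s)$ has rank one, and that the limit does not depend on the initial state.
\end{abstract}

\section{Introduction}

Consider an irreducible continuous-time Markov chain $\varphi(t)$ with finite
state space $\cS$, generator $T$ and stationary vector $\xi$, together with real
rates $c_i$, $i\in\cS$. In the stochastic fluid model (SFM) driven by $\varphi$,
the level $X(t)$ moves with velocity $c_{\varphi(t)}$ while it is positive.
Write $\cS_1$, $\cS_2$, $\cS_0$ for the sets of phases with positive, negative
and zero rate, and partition all vectors and matrices in this order. We assume
stability, $\sum_i\xi_ic_i<0$, and exclude the trivial case $\cS_1=\varnothing$.
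The set $\cS_0$ may be empty.

We observe the process only up to $\theta=\inf\{t>0:X(t)=0\}$, so we may take
$X(t)=x+\int_0^tc_{\varphi(u)}\,du$ for all $t$. Note that
$\varphi(\theta)\in\cS_2$ almost surely. An \emph{initial state} is a pair
$(x,i)$ with $x>0$ and $i\in\cS$, or with $x=0$ and $i\in\cS_1$.

\begin{definition}
For an initial state $(x,i)$ let
\[
\mu_t^{x,i}(dy,j)=\PP_{x,i}\big(X(t)\in dy,\ \varphi(t)=j\mid\theta>t\big).
\]
The \emph{Yaglom limit} is the matrix of measures $\mu(dy)^{(x)}$ whose $i$th
row is $\lim_{t\to\infty}\mu_t^{x,i}$.
\end{definition}

Bean, O'Reilly and Palmowski \cite[Section 4]{BOP} give three theorems on this
limit: a square-root expansion of the busy period transform $\Psi(s)$, the
existence and form of $\mu(dy)^{(0)}$, and the existence and form of
$\mu(dy)^{(x)}$ for $x>0$. They derive the expansion from the tangency of a
family of quadrics and a case analysis of the possible orders of growth. They
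insert it into the transforms of the transient distribution, block by block, and
invert with the Heaviside principle, which requires control of those transforms
in a complex sector reaching to the left of $s^*$.

Here we prove all three, as Theorem~\ref{th:root} and as Theorem~\ref{th:main}
with Corollaries~\ref{co:zero} and~\ref{co:pos}. The only asymptotic information
needed for the existence of the limit is the crude estimate
$\PP(\theta>t)=e^{s^*t+o(t)}$, which scaling turns into a ratio limit theorem.
The expansion comes from subtracting two Riccati equations, and serves only to
put the limit in the form given in \cite{BOP}. Our argument bypasses, and does
not reprove, the $t^{-3/2}$ asymptotics of the busy period density stated as a
corollary there. Apart from textbook probability, we use the Perron--Frobenius
theorem, exponential tilting, and the classical first passage formulas for $s>0$.
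All three are stated in Section~\ref{se:lst}.

Yaglom limits are known for random walks \cite{Ig} and L\'evy processes
\cite{KP}; see \cite{QBD} for quasi-birth-and-death processes and \cite{GLL} for
conditioned local limit theorems for Markov walks in discrete time. Our plan, a
ratio limit theorem combined with uniqueness of an invariant measure, is that of
Kesten \cite{Ke} for chains on the integers with bounded jumps. Deducing ratio
limits from an exponential rate and a concentration estimate goes back to Kingman
and Orey \cite{KO}. Those arguments use the possibility that the chain returns to
its current state after a fixed time. A fluid path need not have this
possibility, and scaling takes its place. For busy periods of SFMs, tilting was
used by Asmussen \cite{As94} and uniformization by Barbot, Sericola and Telek
\cite{BST}. The proof of Theorem~\ref{th:root} is a Lyapunov--Schmidt reduction;
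perturbation bounds of square-root order for critical Riccati equations are due
to Guo and Higham \cite{GH}.

Section~\ref{se:lst} locates $s^*$ and describes the transforms at that point.
Section~\ref{se:app} contains the scaling argument, and Section~\ref{se:main} the
main results. A two-phase example accompanies the text, and a three-phase example
is given in Section~\ref{se:ex}.

\section{The Laplace--Stieltjes transforms of the busy period}\label{se:lst}

An irreducible matrix with nonnegative off-diagonal entries has an algebraically
simple real eigenvalue, its \emph{Perron root}, with positive left and right
eigenvectors. No other eigenvalue has a positive eigenvector. The Perron root
strictly exceeds the real parts of the other eigenvalues, and of all eigenvalues
of proper principal submatrices \cite[Chapter 2]{BP}.

Let $C=\diag(c_i)$ and $F(\alpha)=T+\alpha C$. Denote by $\kappa(\alpha)$ the
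Perron root of $F(\alpha)$, and by $\pi(\alpha)$, $h(\alpha)$ positive left and
right eigenvectors, continuous in $\alpha$, with $\pi h=1$. We use the following
standard facts \cite[Chapters XI and XIII]{APQ}. We have
$\EE_{x,i}[e^{\alpha(X(t)-x)};\varphi(t)=j]=[e^{F(\alpha)t}]_{ij}$. The function
$\kappa$ is real analytic and convex, and $\kappa'=\pi Ch$. The martingale
\begin{equation}\label{eq:tilt}
e^{\alpha(X(t)-x)-\kappa(\alpha)t}\,h_{\varphi(t)}(\alpha)/h_i(\alpha)
\end{equation}
is the density process of a law $\PP^\alpha_{x,i}$ under which $\varphi$ is an
irreducible Markov chain and $X(t)/t\to\kappa'(\alpha)$ almost surely.

Now $\kappa(0)=0$, $\kappa'(0)<0$ by stability, and
$\kappa(\alpha)\ge T_{ii}+\alpha c_i\to\infty$ for $i\in\cS_1$. Hence $\kappa'$
is strictly increasing and vanishes at a single point $\gamma>0$. Put
\[
s^*=\kappa(\gamma)=\min_\alpha\kappa(\alpha)<0 .
\]

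\begin{lemma}\label{le:rate}
For every initial state $(x,i)$,
\begin{align}
\EE_{x,i}\big[e^{-\kappa(\alpha)\theta}h_{\varphi(\theta)}(\alpha)\big]
 &=e^{\alpha x}h_i(\alpha)\qquad(\alpha\le\gamma),\label{eq:wald}\\
\PP_{x,i}(\theta>t)&=e^{s^*t+o(t)}\qquad(t\to\infty).\label{eq:rate}
\end{align}
\end{lemma}

\begin{proof}
For $\alpha<\gamma$ the tilted drift is negative, so
$\PP^\alpha_{x,i}(\theta<\infty)=1$, which is \eqref{eq:wald}. Monotone
convergence gives the case $\alpha=\gamma$.

Next, $\PP_{x,i}(\theta>t)\le\EE_{x,i}e^{\gamma X(t)}=O(e^{s^*t})$. For the lower
bound take $\alpha>\gamma$. Under $\PP^\alpha_{x,i}$ the level tends to infinity,
and any height can be reached before $\theta$ with positive probability, so
$\PP^\alpha_{x,i}(\theta=\infty)>0$. By \eqref{eq:tilt},
\[
\PP_{x,i}(\theta>t)\ge\text{const}\cdot e^{\kappa(\alpha)t}\,
\EE^\alpha_{x,i}\big[e^{-\alpha X(t)};\theta=\infty\big]
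\ge e^{(\kappa(\alpha)-\alpha\kappa'(\alpha))t+o(t)} .
\]
Let $\alpha\downarrow\gamma$.
\end{proof}

For $j\in\cS_2$ let $G(x,s)_{ij}=\EE_{x,i}[e^{-s\theta};\varphi(\theta)=j]$, and
let $\Psi(s)=[G(0,s)_{ij}]_{i\in\cS_1,j\in\cS_2}$. By Lemma~\ref{le:rate} these
matrices are finite exactly when $s\ge s^*$. Thus $s^*$ is the singularity
considered in \cite{BOP}.

Let the subscript $\bullet$ stand for $\cS_1\cup\cS_2$, and let
$\bar C=\diag(|c_i|)_{i\in\cS_1\cup\cS_2}$. Since $T_{00}$ is a proper principal
submatrix of $F(\gamma)$, the matrix
$(sI-T_{00})^{-1}=\int_0^\infty e^{-st}e^{T_{00}t}dt$ is finite and nonnegative
on a neighbourhood of $[s^*,\infty)$. There the fluid generator
\[
Q(s)=\bar C^{-1}\big(T_{\bullet\bullet}-sI
 +T_{\bullet0}(sI-T_{00})^{-1}T_{0\bullet}\big)
\]
is analytic and irreducible, has nonnegative off-diagonal entries, and satisfies
$A(s):=-Q'(s)\ge\bar C^{-1}$. Put $K(s)=Q_{11}(s)+\Psi(s)Q_{21}(s)$ and
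$D(s)=Q_{22}(s)+Q_{21}(s)\Psi(s)$. For $s>0$ it is classical \cite{BOT} that
\begin{gather}
Q_{12}(s)+Q_{11}(s)\Psi(s)+\Psi(s)Q_{22}(s)+\Psi(s)Q_{21}(s)\Psi(s)=0,
\label{eq:ric}\\
G(x,s)=\begin{bmatrix}\Psi(s)\\ I\\
(sI-T_{00})^{-1}(T_{01}\Psi(s)+T_{02})\end{bmatrix}e^{D(s)x};\label{eq:G}
\end{gather}
the last block follows from the first two by conditioning on the exit from
$\cS_0$. All terms are analytic on $(s^*,\infty)$ and, by monotone convergence,
right-continuous at $s^*$. So both identities hold for $s\ge s^*$.

From now on $Q,A,\Psi,K,D$ without an argument are evaluated at $s^*$, and
$\pi,h$ at $\gamma$. Let
\[
\Sigma=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\qquad
J=\bar C^{-1}\big[\,I\quad T_{\bullet0}(s^*I-T_{00})^{-1}\big],\qquad
p=[\,p_1\ \ p_2\,]=\pi_\bullet\bar C .
\]
Multiplying out gives
\begin{equation}\label{eq:J}
J\,(F(\alpha)-s^*I)=[\,Q+\alpha\Sigma\quad0\,].
\end{equation}
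The next lemma is the tilted form of familiar properties of SFMs with zero drift
\cite{Ro,LN}.

\begin{lemma}\label{le:KD}
The matrices $K$ and $D$ are irreducible, with Perron roots $-\gamma$ and
$\gamma$. Moreover $p_1K=-\gamma p_1$ and $Dh_2=\gamma h_2$.
\end{lemma}

\begin{proof}
We have $\Psi>0$, because the process can rise for a while, pass quickly to any
$j\in\cS_2$, and stay there until $\theta$. A path in the graph of $Q$ between
phases of $\cS_1$ therefore becomes a path in the graph of $K$ when each passage
through $\cS_2$ is replaced by one edge of $\Psi Q_{21}$. So $K$ is irreducible,
and likewise $D$.

The $\cS_0$ columns of $\pi F(\gamma)=s^*\pi$ say that $\pi=pJ$. Hence
\eqref{eq:J} gives $p(Q+\gamma\Sigma)=0$ and $(Q+\gamma\Sigma)h_\bullet=0$. By
\eqref{eq:wald}, $\Psi h_2=h_1$, and so $Dh_2=Q_{22}h_2+Q_{21}h_1=\gamma h_2$.
By \eqref{eq:ric},
\[
(Q+\gamma\Sigma)\begin{bmatrix}\Psi\\ I\end{bmatrix}
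=\begin{bmatrix}-\Psi\\ I\end{bmatrix}(D-\gamma I).
\]
Multiplying by $p$, we see that $p_2-p_1\Psi$ is a multiple of the left Perron
vector of $D$. But $(p_2-p_1\Psi)h_2=p_2h_2-p_1h_1=-\kappa'(\gamma)=0$. Thus
$p_2=p_1\Psi$, and $p_1K=p_1Q_{11}+p_2Q_{21}=-\gamma p_1$.
\end{proof}

Let $r>0$ and $\ell>0$ be the two remaining Perron vectors. We scale $\ell$, then
$h$, then $r$, so that
\[
Kr=-\gamma r,\qquad \ell D=\gamma\ell,\qquad \ell\one=\ell h_2=p_1r=1 .
\]

\begin{example}\label{ex:one}
Take $T=\left[\begin{smallmatrix}-a&a\\ b&-b\end{smallmatrix}\right]$ with
$a>b>0$, and rates $1,-1$. Then
\[
\kappa(\alpha)=-\tfrac{a+b}2+\sqrt{\big(\alpha-\tfrac{a-b}2\big)^2+ab},
\]
so $\gamma=(a-b)/2$, $s^*=-(\sqrt a-\sqrt b)^2/2$ and $\Psi=h_1/h_2=\sqrt{a/b}$.
\end{example}

\section{Approach}\label{se:app}

Let $P_u$ be the transition kernel of $(X,\varphi)$ killed at $\theta$. We show
that the conditional laws have limit points, and that each limit point $\nu$
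satisfies
\begin{equation}\label{eq:qsd}
\nu P_u=e^{s^*u}\nu\qquad\text{for all }u\ge0 .
\end{equation}

In this section we fix $i\in\cS_1$, drop it from the notation, and put $c=c_i$.
Let
\[
m_t^x=\PP_x\big((X(t),\varphi(t))\in\cdot\,,\ \theta>t\big),\qquad
\sigma_x(t)=\PP_x(\theta>t),
\]
so that $\mu^x_t=m^x_t/\sigma_x(t)$ and $\mu_t^xP_u=m^x_{t+u}/\sigma_x(t)$. We
write $m[f(y)]$ for the image of a measure $m$ under $(y,j)\mapsto(f(y),j)$, and
$\|m\|$ for its total variation norm. Fix $\lambda\ge\max_j|T_{jj}|$. We realize
$\varphi$ as a discrete chain with matrix $I+T/\lambda$ that steps at the points
of an independent Poisson process $N$ of rate $\lambda$. Two operations on paths
will be used.

\emph{Delay.} With probability $e^{-\lambda a}$ there is no point in $[0,a]$, and
the level rises to $x+ca$. Also, a surviving path still survives when shifted
upwards. Hence
\begin{equation}\label{eq:delay}
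m^x_{t+a}\ge e^{-\lambda a}\,m_t^{x'}[\,y+x+ca-x'\,]
\qquad(a\ge0,\ \ 0\le x'\le x+ca).
\end{equation}
Taking masses, and using that $\sigma_x(t)$ decreases in $t$, we get
\begin{equation}\label{eq:lip}
\sigma_x(t)\le\sigma_{x+d}(t)\le e^{\lambda d/c}\sigma_x(t)\qquad(d\ge0).
\end{equation}
In particular \eqref{eq:rate} is uniform for bounded $x$.

\emph{Scaling.} Let $z>0$. Under $\PP_{zx}$, the process $(X(zt)/z,\varphi(zt))$
is the same model started at $x$, with Poisson rate $z\lambda$ in place of
$\lambda$. The likelihood ratio of the two Poisson processes on $[0,t]$ is
$z^{N(t)}e^{-\lambda(z-1)t}$. Hence
\begin{equation}\label{eq:scale}
m^{zx}_{zt}=\EE_x\big[z^{N(t)}e^{-\lambda(z-1)t};\
(zX(t),\varphi(t))\in\cdot\,,\ \theta>t\big].
\end{equation}

\begin{lemma}[Ratio limit]\label{le:ratio}
For each $u\ge0$, uniformly for bounded $x\ge0$,
\[
\big\|\,\mu_t^xP_u-e^{s^*u}\mu_t^x[\,y+u(y-x)/t\,]\,\big\|\to0
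\qquad(t\to\infty).
\]
In particular $\sigma_x(t+u)/\sigma_x(t)\to e^{s^*u}$.
\end{lemma}

\begin{proof}
All estimates below are uniform for bounded $x$. Put $\rho=\lambda+s^*$. Taking
masses in \eqref{eq:scale} and using \eqref{eq:rate}, we find for each fixed
$z>0$ that
\begin{equation}\label{eq:pgf}
\EE_x\big[z^{N(t)}\mid\theta>t\big]
=e^{\lambda(z-1)t}\,\frac{\sigma_{zx}(zt)}{\sigma_x(t)}=e^{\rho(z-1)t+o(t)} .
\end{equation}
Markov's inequality with $z=e^{\pm\delta}$ bounds
$\PP_x(|N(t)/t-\rho|>\eps\mid\theta>t)$ by
$2e^{-(\delta\eps-O(\delta^2))t+o(t)}$. Choosing $\delta$ small shows that
$N(t)/t\to\rho$ in conditional probability.

Now take $z=1+u/t$. The weight in \eqref{eq:scale} becomes
$L=(1+u/t)^{N(t)}e^{-\lambda u}$, which tends to $e^{s^*u}$ in conditional
probability. For $t\ge2u$, Jensen's inequality and \eqref{eq:pgf} give
\[
\EE_x[L^2\mid\theta>t]\le\EE_x[e^{N(t)}\mid\theta>t]^{2u/t}=O(1).
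\]
So $L$ converges in conditional mean as well. With $d=ux/t$, \eqref{eq:scale}
yields
\[
\big\|\,m^{x+d}_{t+u}/\sigma_x(t)-e^{s^*u}\mu_t^x[zy]\,\big\|\to0 .
\]
By \eqref{eq:delay} and \eqref{eq:lip}, $m^{x+d}_{t+u}-m^x_{t+u}[y+d]$ is a
positive measure of mass at most $(e^{\lambda d/c}-1)\sigma_x(t)=o(\sigma_x(t))$.
Shifting levels down by $d$ completes the proof.
\end{proof}

\begin{lemma}\label{le:compact}
Let $x_n\ge0$ be bounded and $t_n\to\infty$. Then a subsequence of
$\mu_{t_n}^{x_n}$ converges in total variation to a probability measure $\nu$ on
$(0,\infty)\times\cS$ that satisfies \eqref{eq:qsd}.
\end{lemma}

\begin{proof}
From a level above $u\max_j|c_j|$ the process surely survives for a time $u$. So
$\mu^x_t$ gives these levels mass at most
$\sigma_x(t+u)/\sigma_x(t)\to e^{s^*u}$. As $s^*<0$, every sequence of the kind
considered is tight.

To obtain compactness in total variation, we split a short time $2\delta$ at
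random between delay and scaling. Let $a\in[\delta,2\delta]$, $t\ge x/c$ and
$z=1+(2\delta-a)/t$, so that $zx\le x+ca$. Apply \eqref{eq:delay} at time $zt$
with $x'=zx$, then \eqref{eq:scale} with $z^{N(t)}\ge1$. Since
$\sigma_x(t+2\delta)\le\sigma_x(t)$, we obtain
\begin{equation}\label{eq:smooth}
\mu^x_{t+2\delta}\ge e^{-2\lambda\delta}\mu^x_t[f_a(y)],\qquad
f_a(y)=y+ca+(2\delta-a)(y-x)/t .
\end{equation}
Average over $a$ uniform on $[\delta,2\delta]$. As $f_a(y)$ is affine in $a$, it
is then uniform between $y+c\delta+\delta(y-x)/t$ and $y+2c\delta$. Let
$\mathcal U$ be the uniform law on $[c\delta,2c\delta]$, and let $*$ denote
convolution in the level. By tightness,
\[
\limsup_n\big\|\mu^{x_n}_{t_n}-\mu^{x_n}_{t_n-2\delta}*\mathcal U\big\|
\le2(1-e^{-2\lambda\delta})\le4\lambda\delta .
\]
Convolution with $\mathcal U$ turns weak convergence into almost everywhere
convergence of densities, and so, by Scheff\'e's lemma, into convergence in norm.
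Thus, for every $\delta$, the sequence $\mu^{x_n}_{t_n}$ is eventually within
$5\lambda\delta$ of a norm-compact set of absolutely continuous laws. It is
therefore totally bounded, and a subsequence converges in norm to an absolutely
continuous law $\nu$.

Since $\nu$ has a density, $\|\nu[y+u(y-x_n)/t_n]-\nu\|\to0$. Passing to the
limit in Lemma~\ref{le:ratio} gives \eqref{eq:qsd}.
\end{proof}

\section{Application of the ratio limit}\label{se:main}

We begin with the expansion of $\Psi(s)$. Let $\Phi(s)=\Psi'(s)$ for $s>s^*$, and
\[
U=A_{12}+A_{11}\Psi+\Psi A_{22}+\Psi A_{21}\Psi .
\]
Note that $U>0$, and that $\ell Q_{21}r>0$ because $Q$ is irreducible.

\begin{theorem}\label{th:root}
As $s\downarrow s^*$,
\[
\Psi(s)=\Psi-B\sqrt{s-s^*}+o(\sqrt{s-s^*}),\qquad\text{where}\quad
B=\beta\,r\ell>0,\quad\beta=\sqrt{\frac{p_1Uh_2}{\ell Q_{21}r}} .
\]
The limit $Y=\lim_{s\downarrow s^*}(K\Phi(s)+\Phi(s)D)$ exists, and
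\[
KB+BD=0,\qquad BQ_{21}B=U-Y .
\]
\end{theorem}

\begin{proof}
Put $\eps=s-s^*$ and $\Delta=\Psi-\Psi(s)$, so that $0<\Delta\to0$. Subtracting
the equations \eqref{eq:ric} at $s$ and at $s^*$ gives
\begin{equation}\label{eq:diff}
K\Delta+\Delta D=\Delta Q_{21}\Delta-\eps U+o(\eps).
\end{equation}
Multiply by $p_1$ on the left and $h_2$ on the right. The left side vanishes by
Lemma~\ref{le:KD}, so
\begin{equation}\label{eq:proj}
p_1\Delta Q_{21}\Delta h_2\sim\eps\,p_1Uh_2 .
\end{equation}
Hence $\eps=O(\|\Delta\|^2)$, and the right side of \eqref{eq:diff} is
$O(\|\Delta\|^2)$. The eigenvalues of the linear map $V\mapsto KV+VD$ are the
sums of an eigenvalue of $K$ and one of $D$. By Lemma~\ref{le:KD} zero occurs
once, so the kernel is spanned by $r\ell$. Therefore
$\Delta=\zeta\,r\ell+O(\|\Delta\|^2)$ for a scalar $\zeta=\zeta(\eps)$. This
means that $\Delta=\zeta(r\ell+o(1))$, with $\zeta>0$. Now \eqref{eq:proj} gives
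$\zeta\sim\beta\sqrt\eps$, which proves the expansion. Also $KB+BD=0$.

The entries of $\Psi(s)$ are convex. Comparing the derivative at $s^*+\eps$ with
the chords to $s^*+(1\pm\delta)\eps$, and letting $\delta\downarrow0$, gives
$\sqrt\eps\,\Phi(s)\to-B/2$. Differentiating \eqref{eq:ric} gives
$K(s)\Phi(s)+\Phi(s)D(s)\to U$. Since $K-K(s)=\sqrt\eps\,(BQ_{21}+o(1))$ and
$D-D(s)=\sqrt\eps\,(Q_{21}B+o(1))$, we conclude that
$K\Phi(s)+\Phi(s)D\to U-BQ_{21}B$.
\end{proof}

Next we solve \eqref{eq:qsd}. For $y\ge0$ define the row vectors
\[
\eta(y)=\int_0^ye^{-\gamma(y-z)}\,\ell Q_{21}e^{Kz}\,dz,\qquad
q(y)=\big[\,\eta(y)\quad e^{-\gamma y}\ell+\eta(y)\Psi\,\big].
\]
We regard a measure on $(0,\infty)\times\cS$ as a row vector of measures on
$(0,\infty)$.

\begin{lemma}\label{le:unique}
If a probability measure $\nu$ on $(0,\infty)\times\cS$ satisfies \eqref{eq:qsd},
then
\begin{equation}\label{eq:nu}
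\nu(dy)=|s^*|\,q(y)J\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat\nu(\alpha)=\int e^{\alpha y}\nu(dy)$, and define the row vector $v$ by
$v_j=\EE_\nu[e^{-s^*\theta};\theta\le1,\varphi(\theta)=j]$, $j\in\cS_2$. For
$\alpha\le0$ apply Dynkin's formula to
$e^{-s^*t+\alpha X(t)}\one\{\varphi(t)=j\}$ on $[0,1\wedge\theta]$. By
\eqref{eq:qsd} the terms at times $0$ and $1$ cancel, and the expected integrand
is constant in $t$. What remains is
\begin{equation}\label{eq:dyn}
\hat\nu(\alpha)\,(F(\alpha)-s^*I)=[\,0\quad v\quad0\,].
\end{equation}
Setting $\alpha=0$ and summing the entries gives $v\one=|s^*|$.

We claim that $v=|s^*|\ell$. Since $\PP_\nu(\theta>t)=e^{s^*t}$, integrating
\eqref{eq:wald} against $\nu$ shows that $\hat\nu(\alpha)$ is finite for all
$\alpha<\gamma$. Let $w$ be a column vector with $\ell w=0$. Then $w$ has no
component along the Perron vector of $D$, so $e^{Dx}w=O(e^{\alpha x})$ for some
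$\alpha<\gamma$. By \eqref{eq:G}, the function
$g(x,i)=\EE_{x,i}[e^{-s^*\theta}w_{\varphi(\theta)}]$ is thus $\nu$-integrable.
The Markov property at time $1$ gives
\[
\nu g=vw+e^{-s^*}\nu P_1g=vw+\nu g .
\]
So $vw=0$ whenever $\ell w=0$, and the claim follows.

By \eqref{eq:ric} and $\ell D=\gamma\ell$,
\begin{align*}
[\,I\quad\Psi\,](Q+\alpha\Sigma)&=(K+\alpha I)\,[\,I\quad{-\Psi}\,],\\
[\,0\quad\ell\,](Q+\alpha\Sigma)&=\ell Q_{21}[\,I\quad{-\Psi}\,]
 +(\gamma-\alpha)[\,0\quad\ell\,].
\end{align*}
Hence, for $\alpha\le0$, the transform
\[
\hat q(\alpha)=\int_0^\infty e^{\alpha y}q(y)\,dy
=\frac{[\,0\quad\ell\,]-\ell Q_{21}(K+\alpha I)^{-1}[\,I\quad\Psi\,]}
{\gamma-\alpha}
\]
satisfies $\hat q(\alpha)(Q+\alpha\Sigma)=[\,0\ \ \ell\,]$. By \eqref{eq:J},
$|s^*|\hat q(\alpha)J$ solves \eqref{eq:dyn}. The determinant of $F(\alpha)-s^*I$
is a nonzero constant times $\det(Q+\alpha\Sigma)$, so it has finitely many
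zeros. By continuity $\hat\nu=|s^*|\hat qJ$ on $(-\infty,0]$, and \eqref{eq:nu}
follows from the uniqueness of Laplace transforms.
\end{proof}

\begin{theorem}\label{th:main}
Formula \eqref{eq:nu} defines a probability measure $\nu$, and
$\|\mu_t^{x,i}-\nu\|\to0$ as $t\to\infty$ for every initial state $(x,i)$. Thus
the Yaglom limit $\mu(dy)^{(x)}$ exists and is unique for all $x\ge0$, and each
of its rows equals $\nu$.
\end{theorem}

\begin{proof}
For $i\in\cS_1$ this follows from Lemmas~\ref{le:compact} and~\ref{le:unique},
which also show that the convergence is uniform for bounded $x$.

Let $i\notin\cS_1$, and let $\tau$ be the first time at which $\varphi$ enters
$\cS_1$. Let $F_-$ be the restriction of $F(\gamma)$ to $\cS_2\cup\cS_0$. It is a
proper principal submatrix, so for some $s'<s^*$,
\[
\PP_{x,i}(\tau\wedge\theta>t)\le\EE_{x,i}[e^{\gamma X(t)};\tau>t]
=e^{\gamma x}[e^{F_-t}\one]_i=O(e^{s't}).
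\]
By \eqref{eq:rate}, $\PP_{x,i}(\tau>t-t_0\mid\theta>t)\to0$ for each fixed $t_0$.
Given $\tau\le t-t_0$ and $\theta>t$, the strong Markov property expresses the
law of $(X(t),\varphi(t))$ as a mixture of laws $\mu^{x',k}_{t'}$ with $x'\le x$,
$k\in\cS_1$ and $t'\ge t_0$. These are uniformly close to $\nu$ when $t_0$ is
large.
\end{proof}

\begin{remark}
For $i\in\cS_1$, and so in particular for $x=0$, the densities converge too. Read
\eqref{eq:smooth} also as
$\mu^x_t\le e^{2\lambda\delta}\mu^x_{t+2\delta}[f_a^{-1}(y)]$, and average both
forms over $a$. On a compact set of positive levels, $\partial_af_a\to c$ and
$\partial_yf_a\to1$ uniformly. So for large $t$ the measure $\mu^x_t$ has a
density there, which lies almost everywhere between
\[
\frac{e^{-2\lambda\delta}}{c\delta}\,\nu\big([y-2c\delta,y-c\delta]\big)-o(1)
\quad\text{and}\quad
\frac{e^{2\lambda\delta}}{c\delta}\,\nu\big([y+c\delta,y+2c\delta]\big)+o(1),
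\]
uniformly in $y$. Both main terms tend to $|s^*|q(y)J$ as $\delta\downarrow0$.
\end{remark}

\noindent\textbf{Example \ref{ex:one}} (continued)\textbf{.}
Here $\ell=1$, $J=I$, $Q_{21}=b$ and $U=2\sqrt{a/b}$. So
$B=\sqrt{2\sqrt{ab}}\big/b$, and from every initial state the limit is
\[
\nu(dy)=\tfrac12(\sqrt a-\sqrt b)^2\,e^{-(a-b)y/2}\,
\big[\,by\quad1+\sqrt{ab}\,y\,\big]\,dy .
\]

It remains to recover the expressions of \cite{BOP}. For a matrix function $M(y)$
with columns indexed by $\cS_1\cup\cS_2$, write
\[
\langle M\rangle(dy)=\diag\Big(\int_0^\infty M(z)J\one\,dz\Big)^{-1}M(y)J\,dy .
\]
If $M(y)=V\,q(y)$ almost everywhere for a positive column vector $V$, then each
row of $\langle M\rangle$ equals $\nu$. Define
\[
H(y)=\sum_{n\ge1}\frac{y^n}{n!}\sum_{k=0}^{n-1}K^kBQ_{21}K^{n-1-k}
=\int_0^ye^{K(y-z)}BQ_{21}e^{Kz}\,dz .
\]

\begin{corollary}\label{co:zero}
We have $\mu(dy)^{(0)}=\langle M_0\rangle(dy)$, where
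$M_0(y)=[\,H(y)\quad e^{Ky}B+H(y)\Psi\,]$.
\end{corollary}

\begin{proof}
Since $e^{Ky}B=\beta e^{-\gamma y}r\ell$, we have $H(y)=\beta r\eta(y)$ and
$M_0(y)=\beta r\,q(y)$.
\end{proof}

For $x>0$ define
\begin{align*}
W(x)&=\int_0^xe^{Dz}Q_{21}Be^{D(x-z)}\,dz,\qquad
R(y)=\int_0^{x\wedge y}e^{D(x-z)}Q_{21}e^{K(y-z)}\,dz,\\
Z(y)&=\int_0^{x\wedge y}
\big(W(x-z)Q_{21}e^{K(y-z)}+e^{D(x-z)}Q_{21}H(y-z)\big)\,dz .
\end{align*}
The functions $W$, $M_0$, $\eta$, $q$, and $\omega$ below, are taken to vanish at
negative arguments.

\begin{corollary}\label{co:pos}
For $x>0$, the rows of $\mu(dy)^{(x)}$ indexed by $\cS_2$ and by $\cS_1$ form the
matrices $\langle M_2\rangle(dy)$ and $\langle M_1\rangle(dy)$, where
\begin{align*}
M_2(y)&=\big[\,Z(y)\quad R(y)B+Z(y)\Psi+W(x-y)\,\big],\\
M_1(y)&=B\,\big[\,R(y)\quad R(y)\Psi+e^{D(x-y)}\one\{y<x\}\,\big]
+\Psi M_2(y)+M_0(y-x).
\end{align*}
\end{corollary}

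\begin{proof}
We have $W(x)=\beta\omega(x)\ell$, where
$\omega(x)=\int_0^xe^{\gamma(x-z)}e^{Dz}Q_{21}r\,dz>0$. Also
\[
\omega'(x)-\gamma\omega(x)=e^{Dx}Q_{21}r,\qquad
\eta'(y)+\gamma\eta(y)=\ell Q_{21}e^{Ky}.
\]
So the integrands of $Z(y)$, $R(y)r$ and $\ell R(y)$ are the $z$-derivatives of
$-\beta\omega(x-z)\eta(y-z)$, $-\omega(x-z)e^{-\gamma(y-z)}$ and
$-e^{\gamma(x-z)}\eta(y-z)$, respectively. Therefore
\[
Z(y)=\beta\omega(x)\eta(y),\quad
R(y)r=\omega(x)e^{-\gamma y}-\omega(x-y),\quad
\ell R(y)=e^{\gamma x}\eta(y)-\eta(y-x).
\]
The first two identities give $M_2(y)=\beta\omega(x)q(y)$. By the third, the
first term of $M_1(y)$ is $\beta r\,(e^{\gamma x}q(y)-q(y-x))$ for $y\ne x$.
Hence $M_1(y)=\beta\,(e^{\gamma x}r+\Psi\omega(x))\,q(y)$.
\end{proof}

\begin{remark}
These are the formulas of \cite{BOP}, with the blocks collected by $J$ and the
normalizing vectors written as row masses. The matrix written there as
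$[\,{\bf E}(dy)^{(x)}(s^*)_{21}\ \ {\bf E}(dy)^{(x)}(s^*)_{22}\,]$ is the bracket
in $M_1$ times $\bar C^{-1}dy$. The matrix $W$ is given there by a series like
that for $H$, whose inner sum should start at $0$ rather than $1$.

From the appearance of $x$ in these formulas it is inferred in \cite{BOP} that
the Yaglom limit depends on the initial level. The proof above shows that $x$
enters only through a factor in each row, which the normalization removes. So,
unlike the chain of Foley and McDonald \cite{FM}, a stable SFM has the same
Yaglom limit from every initial state.
\end{remark}

\section{Example with three phases}\label{se:ex}

\begin{example}
The numerical example of \cite[Section 5]{BOP} has rates $1,-1,-1$ and
\[
T=\begin{bmatrix}-5&5&0\\1&-3.5&2.5\\0&2&-2\end{bmatrix}.
\]
Here $\gamma\approx2.094$, $s^*\approx-1.118$ and
$\Psi\approx[\,1.788\ \ 1.502\,]$. The left Perron vector of $D$ is
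$\ell\approx[\,0.427\ \ 0.573\,]$. Since $K=-\gamma$ is a scalar,
$\eta(y)=\ell Q_{21}\,ye^{-\gamma y}$, and Theorem~\ref{th:main} gives
\[
\nu(dy)\approx0.477\,e^{-2.094y}\,
\big[\,y\quad1+1.788y\quad1.344+1.502y\,\big]\,dy
\]
for every initial level and phase. The matrix $B$ is not needed for this
computation.
\end{example}

\end{document}
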